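\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand\af{\mathbb{A}}
\newcommand\afo{\mathbb{A}^1}
\newcommand\z{\mathbb{Z}}
\newcommand\gm{\mathbb{G}_m}
\newcommand\sh{SH^{S^1}(k)}
\newcommand\shi{\operatorname{SHI}}
\newcommand\spe{\operatorname{Spec}}
\newcommand\sper{\operatorname{Sper}}
\newcommand\vcd{\operatorname{vcd}_2}
\newcommand\da{\operatorname{dim}_{\afo}}
\newcommand\dt{\operatorname{dim}_{T}}
\newcommand\dm{\operatorname{dim}_{mot}}
\newcommand\dr{\operatorname{dim}_{re}}
\newcommand\lan{\langle}
\newcommand\ra{\rangle}
\newcommand\cm{\mathcal{M}}
\newcommand\cz{\mathcal{Z}}
\newcommand\cc{\mathcal{C}}
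\newcommand\cn{\mathcal{N}}

\begin{document}
\title{On the $\afo$-cohomological dimension; splittings of Cousin complexes via motives and real spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarko proved that the Cousin complexes of an essentially smooth scheme $S$ over a perfect field $k$ split, for all cohomology theories factoring through $\sh$, if $S$ has $\afo$-cohomological dimension $0$. We prove that the $\afo$-cohomological dimension always equals its $T$-stable version. In particular, all $T$-points are $\afo$-points, which answers a question of his.

If $k$ has finite virtual $2$-cohomological dimension, then this number is the maximum of the motivic dimension of $S$ and the top degree of the integral cohomology of its real spectrum. After inverting $2$ the same formula holds for every perfect $k$. Neither the real term nor the assumption on $k$ can be dropped. In particular, the expected equality with the motivic dimension fails over some unorderable fields.
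\end{abstract}

\tableofcontents

\section*{Introduction}

Let $k$ be a perfect field. Using Gersten weight structures, Bondarko \cite{bo} proved the following splitting theorem. Suppose that a pro-scheme $S$ (for instance, a localization of a smooth variety) is an {\it $\afo$-point}, that is, all strictly $\afo$-invariant sheaves are acyclic on it. Then the augmented Cousin complex of $S$ is split exact for every cohomology theory $H$ factoring through $\sh$, and $H(S)$ is a retract of $H(S')$ for every dense open $S'\subset S$. There is a version of this statement in each degree, governed by the {\it $\afo$-cohomological dimension} $\da S$.

This dimension is hard to compute, since general strictly $\afo$-invariant sheaves have no transfers. Restricting the coefficients to homotopy modules, or further to sheaves with Voevodsky's transfers, one obtains numbers
$$\dm S\le \dt S\le \da S.$$
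The first inequality is an equality if $\operatorname{cd}_2k<\infty$, and also after inverting $2$ if $k$ is unorderable \cite[Theorems 5.3.4(II) and 5.4.6]{bo}. The second inequality was left open there, even for $\dt S=0$ \cite[Remark 5.1.3(4)]{bo}.

Write $\dr S$ for the top degree of the integral cohomology of the real spectrum of $S$, and put $\vcd k=\operatorname{cd}_2k(\sqrt{-1})$. We prove the following.
\begin{enumerate}
\item[(A)] For every perfect $k$ and every $S$ we have $\da S=\dt S$.
\item[(B)] If $\vcd k<\infty$, then
$$\da S=\max(\dm S,\ \dr S).$$
The $\z[1/2]$-linear version of this formula holds for every perfect $k$.
\item[(C)] Over every formally real field there are smooth affine varieties with $\dm=0$ and $\da$ arbitrarily large. Over $\mathbb{C}(t_1,t_2,\dots)$ there is an essentially smooth affine scheme with $\dm<\dt$.
\end{enumerate}
Statements (A) and (B) form Theorem \ref{tmain}. They give necessary and sufficient conditions for the splittings above in terms of sheaves with transfers (Corollary \ref{csplit}). A role for real cohomology was anticipated in \cite[Remark 5.3.5(4)]{bo}. The second example in (C) disproves the expectation of \cite[Remark 5.3.5(3)]{bo} that $\dt=\dm$ over all unorderable fields.

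The proof of (A) rests on Theorem \ref{tfilt}: every strictly $\afo$-invariant sheaf has a three-step filtration with one birational factor and two factors that are quotients of terms of homotopy modules. The closest earlier work concerns transfers on contractions. Levine \cite{le} constructed transfers on the homotopy sheaves of the zeroth slice of a $\mathbb{P}^1$-loop spectrum. Bachmann and Yakerson \cite{by} showed that $M_{-2}$ underlies a homotopy module in characteristic $0$. Bachmann \cite{ba3} identified the heart of $q$-effective $S^1$-spectra with effective homotopy modules for $q\ge 3$, and for $q=2$ in characteristic $0$; he also obtained conservativity on $1$-effective objects in characteristic $0$. See \cite{fe} and \cite[\S2.2]{abh} for further results, also in positive characteristic. Thus the case $q=2$ of Proposition \ref{pext} is essentially known, and the case $q=1$ is a relative of Levine's theorem. We prove both at once, in all characteristics, by applying purity on a moduli scheme of finite syntomic algebras. The smoothness of such moduli was exploited in \cite{ehksy}. The proof of (B) adapts the use of Milnor--Witt $K$-theory in \cite{ba1} and \cite{bo}, and combines it with the results of \cite{ba2}.

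The paper is arranged as follows. In \S\ref{sprel} we define the dimensions and state the known results that we use. In \S\ref{sfr} we construct the filtration. In \S\ref{sdim} we compare the dimensions and apply the result to Cousin complexes. The examples are constructed in \S\ref{sex}.

\section{Preliminaries: dimensions, homotopy modules, and framed correspondences}\label{sprel}

In \S\ref{snot} we fix notation. In \S\ref{srem} we collect the results quoted from the literature.

\subsection{Notation and conventions}\label{snot}

The field $k$ is perfect. Sheaves and cohomology are taken in the Nisnevich topology on smooth $k$-varieties. We write $\shi$ for the category of strictly $\afo$-invariant sheaves, $M_{-n}$ for the $n$-fold contraction of $M$, and $T=\afo/\gm$.

As in \cite[\S1.3]{bo}, a {\it connected pro-scheme} is a cofiltered system $S=\varprojlim S_i$ of connected smooth varieties and open embeddings, and a {\it pro-scheme} is a disjoint union of such systems. Cohomology is extended to pro-schemes by direct limits and direct sums. This includes the cohomology $H^n(S_r,\z)$ of real spectra. For a variety $X/\mathbb{R}$ we have $H^n(X_r,\z)=H^n(X(\mathbb{R}),\z)$.

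A {\it homotopy module} is an object of the heart of $SH(k)$, that is, a sequence $F=(F_n)_{n\in\z}$ in $\shi$ with isomorphisms $(F_{n+1})_{-1}\cong F_n$. It is a module over $K^{MW}_*$. In particular, the elements $\eta$, $\rho=[-1]$ and $h=1+\lan -1\ra$ act on it, and
$$h=2+\eta\rho,\qquad \eta h=\rho h=0,\qquad h^2=2h.$$
We call $F$ {\it oriented} if $\eta F=0$, and {\it $\rho$-periodic} if $\rho$ acts invertibly.

For a smooth $Y$ put $G(Y)=\pi_0(\Sigma^\infty_TY_+)$. Since $\operatorname{Hom}(G(Y),F)=F_0(Y)$, every homotopy module is a quotient of a sum of shifts of the modules $G(Y)$.

\begin{defi}
Let $\Lambda$ be a subring of $\mathbb{Q}$. We define $\da^\Lambda S$ as the least $d\in\{0,1,\dots,\infty\}$ such that $H^n(S,M)\otimes\Lambda=0$ for all $n>d$ and all $M\in\shi$.

Allowing only $M=F_0$ for homotopy modules $F$ gives $\dt^\Lambda S$. Allowing only homotopy invariant sheaves with transfers gives $\dm^\Lambda S$. Using the groups $H^n(S_r,\z)\otimes\Lambda$ instead gives $\dr^\Lambda S$. We omit $\Lambda$ if it equals $\z$.
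\end{defi}

\subsection{Known results: reminder}\label{srem}

\begin{pr}[Morel; see \cite{mo1} and {\cite[Chapter 5]{mo3}}]\label{pmorel}
Let $M\in\shi$, let $X$ be smooth, and let $Z\subset X$ be closed of codimension $\ge c$.

1. $\shi$ is closed under kernels, cokernels and sums of sheaves, and contraction is exact on it.

2. $H^*_Z(X,M)$ is computed by the Rost--Schmid complex, whose $i$-th term is $\bigoplus_{z\in Z\cap X^{(i)}}M_{-i}(z,\det N_{z/X})$. Hence $H^i_Z(X,M)$ vanishes for $i<c$, for $i>\dim X$, and for all $i$ if $M_{-c}=0$.

3. If $Z$ is smooth of pure codimension $c\ge1$, then $H^{i+c}_Z(X,M)\cong H^i(Z,M_{-c}(\det N_{Z/X}))$. For $i=0$ this isomorphism is compatible with transversal pullbacks.
\end{pr}

\begin{pr}\label{pmod}
1. A sheaf admits the structure of a homotopy invariant sheaf with transfers if and only if it is $F_0$ for an oriented homotopy module $F$.

2. For $\mathbf{R}=K^{MW}_*[\rho^{-1}]$ and smooth $X$ we have $H^n(X,\mathbf{R}_0)\cong H^n(X_r,\z)$.

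3. Every $\rho$-periodic homotopy module is a quotient of a sum of copies of $\mathbf{R}$.

4. Assume $\vcd k<\infty$ and fix $e\ge 0$. There is an $N\ge1$ such that $K_n^{MW}(L)=hK_n^{MW}(L)+\rho K_{n-1}^{MW}(L)$ for all $n\ge N$ and all fields $L/k$ of transcendence degree $\le e$.
\end{pr}
\begin{proof}
1. This is D\'eglise's theorem \cite[Theorem 1.3.4]{de}, combined with \cite[Proposition 5.2.6(3)]{bo}.

2. See \cite{ja} and \cite{ba2}.

3. By \cite{ba2}, $SH(k)[\rho^{-1}]$ is the category of sheaves of spectra on the profinite set $\sper k$, so it is generated by its unit. Hence a $\rho$-periodic module with no non-zero sections over $k$ vanishes. Apply this to the cokernel of $\bigoplus_{F_0(k)}\mathbf{R}\to F$.

4. We have $K_n^{MW}(L)/h\cong I^n(L)$, with $\rho$ acting as $\pm2$; see \cite{mo2}, and \cite[Theorem 3.1]{ca} in characteristic $2$. In characteristic $2$ we have $[L:L^2]\le 2^e$, so $I^n(L)=0$ for $n>e$. Otherwise the Milnor conjecture and the Arason--Pfister theorem give $I^n(L(\sqrt{-1}))=0$ for $n>\vcd k+e$. This implies $I^n(L)=2I^{n-1}(L)$ by \cite[Corollary 35.27]{ekm}.
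\end{proof}

A {\it framed correspondence} from $X$ to $V$ is a span $X\leftarrow Z\to V$ with $Z$ finite syntomic over $X$, together with a trivialization of the cotangent complex $L_{Z/X}$ in $K(Z)$. Taking determinants, it trivializes the line bundle $\omega_{Z/X}=\det L_{Z/X}$. Under disjoint union, framed correspondences to $V$ form a presheaf of $E_\infty$-spaces. Let $\mathbf{h}(V)$ be its group completion, regarded as a presheaf of connective spectra. Let $\omega^\infty:SH(k)\to\sh$ be right adjoint to stabilization.

\begin{pr}[\cite{gp}; {\cite[\S\S3.2 and 3.5]{ehksy}}]\label{pfr}
Let $V$ be smooth.

1. The motivic localization of $\Sigma^\infty V_+\to\mathbf{h}(V)$ is the unit $\Sigma^\infty V_+\to\omega^\infty\Sigma^\infty_TV_+$, naturally in $V$.

2. For a function field $K/k$, the group $G(V)_0(K)$ is generated by the classes of the maps
$$(\mathbb{P}^1)^{\wedge m}\wedge\spe(K)_+\to U/(U\setminus Z)\xrightarrow{(\varphi,g)}T^{\wedge m}\wedge V_+ .$$
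Here $Z\subset\af^m_K$ is finite, $U$ is an \'etale neighbourhood of $Z$, the map $\varphi:U\to\af^m$ has zero locus $Z$, and $g:U\to V$ is a morphism.
\end{pr}

\section{A filtration on strictly $\afo$-invariant sheaves}\label{sfr}

In \S\ref{suniv} we bound the degeneracy loci of the universal finite syntomic scheme. In \S\ref{scl} this allows us to define cycle classes of correspondences without constructing any transfers. In \S\ref{sfilt} we deduce the filtration.

\subsection{On the universal finite syntomic scheme}\label{suniv}

Let $B_n$ be the $k$-scheme of syntomic commutative unital algebra structures on $\mathcal{O}^n$. It is open in an affine scheme of finite type. Let $\cz\to B_n$ be the universal family.

\begin{lem}\label{luniv}
The schemes $B_n$ and $\cz$ are smooth over $k$. The locus in $B_n$ where the geometric fibre of $\cz$ has a point of embedding dimension $\ge j$ has codimension $\ge j^2$.
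\end{lem}
\begin{proof}
We may assume $k$ algebraically closed. A finite syntomic algebra over a finite local $k$-algebra $A$ is a product of algebras $A[[t_1,\dots,t_m]]/(\varphi_1,\dots,\varphi_m)$. Conversely, any such quotient with finite closed fibre is finite and free. We can lift the $\varphi_i$ and a basis along any surjection $A'\to A$ of such algebras, so $B_n$ is smooth.

Let $z\in\cz$ be a closed point over $a\in B_n$, and let $m$ be the embedding dimension of the fibre at $z$. Then
$$\widehat{\mathcal{O}}_{\cz,z}=\widehat{\mathcal{O}}_{B_n,a}[[t_1,\dots,t_m]]/(\varphi_1,\dots,\varphi_m),$$
and the reductions $\bar\varphi_i\in k[[t]]$ lie in $(t)^2$. Take any $\psi\in k[[t]]^m$. Deform the fibre by $\bar\varphi+\varepsilon\psi$ at $z$, and trivially elsewhere. By universality, this deformation is isomorphic to the one given by a tangent vector $v$ of $B_n$ at $a$. Therefore
$$\psi\equiv\partial_v\varphi+\sum_j\xi_j\,\partial\bar\varphi/\partial t_j \pmod{(\bar\varphi)}$$
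for some $\xi_j\in k[[t]]$. Modulo $(t)^2$ we may replace each $\xi_j$ by its constant term.

The constant and linear terms of $\psi$ are arbitrary. Hence the $m+m^2$ functions $\varphi_i$ and $\partial\varphi_i/\partial t_j$ have independent differentials at $(a,0)$. Thus $\cz$ is smooth at $z$, and the entries of the Jacobian matrix are part of a regular system of parameters on it. Square matrices of corank $\ge j$ have codimension $j^2$, and $\cz\to B_n$ is finite and flat. The lemma follows.
\end{proof}

\subsection{Cycle classes of correspondences}\label{scl}

In this subsection we fix $M\in\shi$ and $q$ such that
\begin{equation}\label{eq}
\text{either } q=2,\qquad\text{or } q=1\text{ and }M_{-2}=0.
\end{equation}
We also fix a smooth affine $Y$ and a section $b\in M_{-q}(Y)$.

By a {\it correspondence} over a smooth $X$ we mean a tuple $c=(Z,\theta,g,f)$. Here $Z\to X$ is finite syntomic, $\theta$ is a trivialization of $\omega_{Z/X}$, and $g:Z\to Y$ and $f:Z\to\af^q$ are morphisms. Let $|c|$ be the image of $Z$ in $\af^q_X$. We call $c$ {\it good} if $Z$ is smooth over $k$ and $Z\to\af^q_X$ is a closed embedding.

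If $c$ is good, then $\theta$ trivializes $\det N_{Z/\af^q_X}=\omega_{Z/X}$. So $g^*b$ gives a class $\operatorname{th}(c)\in H^q_{|c|}(\af^q_X,M)$ by Proposition \ref{pmorel}(3). This class commutes with any base change $X'\to X$ for which $c_{X'}$ is also good, since such a base change is transversal to $Z$.

Let $W\subset\af^q_X$ be closed and finite over $X$. We note two consequences of Proposition \ref{pmorel}(2).
\begin{enumerate}
\item[(a)] Restriction to a dense open subset of $X$ is injective on $H^q_W(\af^q_X,M)$.
\item[(b)] The presheaf $U\mapsto H^q_{W_U}(\af^q_U,M)$ is a Zariski sheaf on $X$, since the groups of lower degree vanish.
\end{enumerate}

\begin{pr}\label{pcl}
One can attach a class $\operatorname{cl}(c)\in H^q_{|c|}(\af^q_X,M)$ to each isomorphism class of correspondences so that $\operatorname{cl}$ commutes with all base changes, is additive for disjoint unions, and equals $\operatorname{th}$ on good correspondences.
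\end{pr}
\begin{proof}
{\it Step 1: the universal correspondence.} Let $\cm_n$ classify correspondences of degree $n$ together with an $\mathcal{O}_X$-basis of $\mathcal{O}_Z$. Forgetting $f$, and then $(\theta,g)$, gives morphisms $\cm_n\to\cm'_n\to B_n$. The first is a vector bundle. The second is the Weil restriction of a smooth affine $\cz$-scheme, so it is smooth. By Lemma \ref{luniv}, both $\cm_n$ and the scheme $Z$ of the universal correspondence $c_n$ are smooth over $k$.

Let $\Delta\subset\cm_n$ be the closed set over which $f$ fails to embed the fibre. Then $c_n$ is good over $\cm_n\setminus\Delta$. We claim that $\Delta$ has codimension $\ge q$. By Lemma \ref{luniv}, outside a subset of codimension $\ge4$ in $\cm'_n$ the geometric fibres have the form $\bigsqcup_i\spe\kappa[t]/(t^{m_i})$. A map from such a scheme to $\af^q$ fails to be an embedding only if it identifies two points, or has zero derivative at a non-reduced point. Each of these conditions has codimension $q$, which proves the claim.

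{\it Step 2: extension across $\Delta$.} Put $W=|c_n|$, and let $W_\Delta$ be its part over $\Delta$. Then $W_\Delta$ has codimension $\ge2q$ in $\af^q_{\cm_n}$. Its local cohomology with coefficients in $M$ vanishes in degrees $q$ and $q+1$. For $q=2$ this holds because $q+1<2q$, and for $q=1$ because $M_{-2}=0$. Hence the class $\operatorname{th}$ over $\cm_n\setminus\Delta$ extends uniquely to a class $\gamma_n\in H^q_W(\af^q_{\cm_n},M)$.

{\it Step 3: descent.} The projection and the action $GL_n\times\cm_n\to\cm_n$ pull $c_n$ back to isomorphic correspondences, which are good over a dense open set. By (a), the two pullbacks of $\gamma_n$ agree. Given $c$ over $X$, choose bases Zariski locally and pull back $\gamma_n$. The results do not depend on the bases, so they glue by (b) to a class $\operatorname{cl}(c)$. This construction commutes with base change. If $c$ is good, the classifying maps avoid $\Delta$, so $\operatorname{cl}(c)=\operatorname{th}(c)$.

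It suffices to check additivity for the universal disjoint union over $\cm_n\times\cm_{n'}$. By Lemma \ref{luniv} with $j=1$, it is \'etale over a dense open set. It is good over a smaller dense open set, where $f$ separates the points. There additivity is clear, and we conclude by (a).
\end{proof}

\subsection{The filtration}\label{sfilt}

\begin{pr}\label{pext}
Assume (\ref{eq}). For every smooth affine $Y$ and every $b\in M_{-q}(Y)$ there is a morphism $\phi:G(Y)_q\to M$ such that $b$ lies in the image of $\phi_{-q}$.
\end{pr}
\begin{proof}
Let $I^\bullet$ be an injective resolution of $M$ on the site of smooth varieties. Let $J^\bullet(X)\subset I^\bullet(\af^q_X)$ consist of the sections that vanish outside some closed subset $W$ finite over $X$. Let $J'^\bullet(X)$ be the subcomplex where $W$ can be chosen disjoint from the zero section. These complexes of presheaves have no cohomology below degree $q$. Their cohomology presheaves in degree $q$ are $\cc'\subset\cc$, where
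$$\cc(X)=\varinjlim_W H^q_W(\af^q_X,M)$$
and $\cc'(X)$ is the limit over those $W$ that miss the zero section. Restriction to the zero section kills $J'$. So we obtain a morphism in the derived category of presheaves
$$\cc/\cc'\xleftarrow{\ \simeq\ }(\tau^{\le q}J/\tau^{\le q}J')[q]\longrightarrow I[q].$$

Put $V=Y\times\af^q$ and $V'=Y\times(\af^q\setminus0)$. Proposition \ref{pcl} gives a morphism $\pi_0\mathbf{h}(V)\to\cc$ of presheaves of abelian groups, which sends $\pi_0\mathbf{h}(V')$ into $\cc'$. Passing to cofibres, we get morphisms of presheaves of spectra
\begin{equation}\label{ecomp}
\Sigma^\infty(V/V')\to\mathbf{h}(V)/\mathbf{h}(V')\to\cc/\cc'\to I[q].
\end{equation}

Let us compute the composite as an element of $H^q_{Y\times0}(V,M)=M_{-q}(Y)$. The identity correspondence of $V$ is good. So $\operatorname{cl}(\operatorname{id}_V)$ is the class given by $b$ on the graph $\{t=u\}\subset V\times\af^q$, where $u$ and $t$ are the coordinates on the two copies of $\af^q$. Represent it by a cocycle supported on the graph. This cocycle defines a chain map $\z(V)\to(\tau^{\le q}J)[q]$ that lifts $\z(V)\to\cc$ and sends $\z(V')$ into $(\tau^{\le q}J')[q]$. Thus (\ref{ecomp}) is the restriction of $\operatorname{cl}(\operatorname{id}_V)$ to $t=0$. This restriction is transversal, so it equals $\lan(-1)^q\ra b$. Starting from $\lan(-1)^q\ra b$ instead of $b$, we may assume that the composite is $b$.

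The object $I[q]$ is motivically local. By Proposition \ref{pfr}(1), the map $b$ therefore factors in $\sh$ as
$$\Sigma^\infty(T^{\wedge q}\wedge Y_+)\to\omega^\infty\Sigma^\infty_T(T^{\wedge q}\wedge Y_+)\to M[q].$$
By Morel's connectivity theorem the middle term is $q$-connective, and its $q$-th homotopy sheaf is $G(Y)_q$. So the second arrow factors through $\phi[q]$ for some $\phi:G(Y)_q\to M$, as required.
\end{proof}

\begin{theo}\label{tfilt}
Every $M\in\shi$ has a filtration $M''\subset M'\subset M$ in $\shi$ such that $(M/M')_{-1}=0$, and each of $M''$ and $M'/M''$ is a quotient of $F_0$ for some homotopy module $F$.
\end{theo}
\begin{proof}
For $N\in\shi$ let $t(N)$ be the sum of the images of all morphisms $G(Y)_q\to N$, for all $Y$ and $q$. Homotopy modules are closed under sums and shifts, so $t(N)$ is a quotient of some $F_0$.

Put $M''=t(M)$. Proposition \ref{pext} for $q=2$ and the exactness of contraction give $(M/M'')_{-2}=0$. So the proposition applies to $M/M''$ with $q=1$. Defining $M'$ by $M'/M''=t(M/M'')$, we obtain $(M/M')_{-1}=0$.
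\end{proof}

\section{Comparing dimensions; applications to Cousin complexes}\label{sdim}

We prove the main theorem in \S\ref{smain}, and translate it into direct summand results in \S\ref{ssplit}.

\subsection{The main theorem}\label{smain}

\begin{theo}\label{tmain}
Let $S$ be a pro-scheme over a perfect field $k$, and let $\Lambda$ be a subring of $\mathbb{Q}$.

I. We have $\da^\Lambda S=\dt^\Lambda S$.

II. If $\vcd k<\infty$ or $1/2\in\Lambda$, then $\da^\Lambda S=\max(\dm^\Lambda S,\dr^\Lambda S)$.
\end{theo}
\begin{proof}
Each dimension is the supremum of its values on the components of $S$. So we may assume that $S$ is a limit of open subsets of a connected smooth variety $X$ of dimension $e$. All the dimensions are then at most $e$.

I. Clearly $r=\da^\Lambda S\ge\dt^\Lambda S$. Suppose that the inequality is strict. Then $r\ge1$, and the functor $H^r(S,-)\otimes\Lambda$ on $\shi$ is non-zero and right exact. It kills $F_0$ for every homotopy module $F$, and hence all quotients of such sheaves. By Proposition \ref{pmorel}(2) it also kills every $M$ with $M_{-1}=0$. By Theorem \ref{tfilt} it is zero, a contradiction.

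II. Put $r=\dt^\Lambda S$. Proposition \ref{pmod}(1,2) gives $r\ge\max(\dm^\Lambda S,\dr^\Lambda S)$. Suppose again that the inequality is strict. The functors
$$\Theta_n(F)=H^r(S,F_n)\otimes\Lambda$$
on homotopy modules are right exact and commute with sums. Let $\cn$ be the class of modules killed by all $\Theta_n$. It is closed under quotients, extensions, sums and shifts. By Proposition \ref{pmod}(1--3) it contains all oriented modules and all $\rho$-periodic modules. We obtain a contradiction by proving that it contains every module.

If $1/2\in\Lambda$, then $\Theta_n(F)=\Theta_n(F[1/2])$. The idempotent $h/2$ splits $F[1/2]$ into an oriented module and a module on which $\eta\rho=-2$. The latter is $\rho$-periodic, so $F\in\cn$.

Now assume $\vcd k<\infty$, and take $N$ from Proposition \ref{pmod}(4). Since $F/\eta F$ is oriented, the map $\eta:\Theta_{n+1}(F)\to\Theta_n(F)$ is always surjective. Hence
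\begin{equation}\label{ehigh}
\Theta_n(F)=0\text{ for all large }n\quad\Longrightarrow\quad F\in\cn.
\end{equation}
Let $G=G(Y)$ for a smooth $Y$, and put $\bar G=G/(hG+\rho G)$.

{\it Step 1: for $n\ge N$ the sheaf $\bar G_n$ vanishes on the small Nisnevich site of $X$} (cf. \cite[Theorem 15]{ba1}). By Proposition \ref{pmorel}(2), it suffices to show that $\bar G_n(K)=0$ for function fields $K$ of transcendence degree $e$.

Let $y\in\bar G_0(Y)$ be the tautological section, let $V=Y\times\gm^n$, and let $\gamma=[u_1]\cdots[u_n]y\in\bar G_n(V)$. The morphism $G(V)_0\to\bar G_n$ given by $\gamma$ is surjective, since $V_+\to Y_+\wedge\gm^{\wedge n}$ splits stably. By Proposition \ref{pfr}(2), the group $\bar G_n(K)$ is thus generated by the images of the classes
$$\varphi^*(\text{Thom class})\cup g^*\gamma\ \in\ H^m_Z(U,\bar G_{n+m})\cong\bigoplus_{z\in Z}\bar G_n(z).$$
The component of such a class at $z$ is a $GW(k(z))$-multiple of $(g^*\gamma)|_z$. The field $k(z)$ is finite over $K$, and $h$ and $\rho$ kill $\bar G$. So $(g^*\gamma)|_z=0$ by the choice of $N$.

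{\it Step 2: all $\rho$-power torsion modules lie in $\cn$.} Step 1 and (\ref{ehigh}) give $\bar G\in\cn$. Any module killed by both $h$ and $\rho$ is a quotient of a sum of shifts of such modules, so it lies in $\cn$. If only $\rho F=0$, then $\eta F$ is killed by $h$ and $\rho$, while $F/\eta F$ is oriented. So $F\in\cn$. The general case follows by extensions and sums.

{\it Step 3: $G\in\cn$.} Let $G'$ be the image of $G$ in $G[\rho^{-1}]$. Then $\rho$ is injective on $G'$, so $hG'=0$ and $G'/\rho G'$ is a quotient of $\bar G$. By Step 1, the map $\rho:G'_{n-1}\to G'_n$ is an isomorphism on the small site of $X$ for $n\ge N$. On that site $G'_n$ therefore equals $G[\rho^{-1}]_n$ for $n\ge N$, and so $\Theta_n(G')=0$. By (\ref{ehigh}) we have $G'\in\cn$. The kernel of $G\to G'$ lies in $\cn$ by Step 2, so $G\in\cn$.

Since $Y$ was arbitrary, $\cn$ contains every homotopy module. Together with assertion I, this proves assertion II.
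\end{proof}

\subsection{A criterion for splitting}\label{ssplit}

By a {\it theory} we mean a cohomological functor from the compact objects of $\sh$ to an AB5 abelian category, extended to pro-schemes as in \cite[\S4.1]{bo}.

\begin{coro}\label{csplit}
For a pro-scheme $S$ and $d\ge0$ the following conditions are equivalent.

1. For every theory $H$ and every open sub-pro-scheme $S'\subset S$ with complement of codimension $>d$, the restriction $H(S)\to H(S')$ is split injective.

2. For every theory, the coniveau spectral sequence of $S$ has $E_2^{pq}=0$ for $p>d$.

3. $H^n(S,F_0)=0$ for all $n>d$ and all homotopy modules $F$.

If $\vcd k<\infty$, they are also equivalent to the following condition.

4. For $n>d$ we have $H^n(S_r,\z)=0$, and $H^n(S,M)=0$ for all homotopy invariant sheaves with transfers $M$.

For $d=0$, conditions 1--3 hold if and only if the augmented Cousin complex of $S$ is split exact for every theory.
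\end{coro}
\begin{proof}
By \cite[Theorem 3.4.1, Remark 3.4.2(2), Proposition 4.2.1]{bo}, the inequality $\da S\le d$ implies conditions 1 and 2, and for $d=0$ the split exactness. Each converse follows by taking $H=H^n(-,M)$ for $M\in\shi$. For condition 1, one takes $S'$ to be $S$ with all closed subsets of codimension $>d$ removed. It remains to apply Theorem \ref{tmain}.
\end{proof}

\section{On the sharpness of the dimension formula}\label{sex}

In \S\ref{sreal} we show that the real term in Theorem \ref{tmain}(II) is necessary. In \S\ref{sinf} we show that the assumption on $k$ cannot be omitted for $\Lambda=\z$.

\subsection{Motivic points of large $\afo$-cohomological dimension}\label{sreal}

We use a variant of affine modifications, whose motivic homotopy types were studied in \cite{dpo}.

\begin{pr}
Let $k$ be formally real and let $c\ge1$. There is a smooth affine $k$-variety $X$ with $\dm X=0$ and $\da X=\dr X=c+1$.
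\end{pr}
\begin{proof}
For a $2\times2$ matrix $y$, let $y^*$ be its adjugate and let $\tau(y)$ be its conjugate by $\operatorname{diag}(1,-1)$. Put $\phi(y)=y^2\tau(y)^*$. The first column gives an equivalence $SL_2\simeq\af^2\setminus0\simeq S^1\wedge\gm^{\wedge2}$, under which $\tau$ has stable degree $\lan-1\ra$. Since $SL_2$ is a suspension, pointwise multiplication of pointed self-maps adds degrees. Thus $\phi:SL_2\to SL_2$ has degree $\alpha=2-\lan-1\ra\in GW(k)$.

Let $P=\operatorname{Mat}_2\times\operatorname{Mat}_2\times\af^{c-1}$, with coordinates $(x,y,z)$, and put $m=x^*\phi(y)$. Define
$$f=(\det x-1,\ z):P\to\af^c,\qquad g=(\det y-1,\ m_{11}-1,\ m_{12},\ m_{21}):P\to\af^4.$$
Then $f$ cuts out $D=SL_2\times\operatorname{Mat}_2$ transversally. The pair $(f,g)$ cuts out $C=\{(\phi(y),y):y\in SL_2\}$ transversally. The inclusion $C\to D$ is $\afo$-equivalent to $\phi$. Put
$$X=\{(p,w)\in P\times\operatorname{Mat}_{4\times c}:\ g(p)=w\,f(p)\}.$$
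Over $P\setminus D$ this is an affine bundle. The preimage of $D$ is $C\times\operatorname{Mat}_{4\times c}$. Along it the components of $df$ and $dg-w\,df$ are independent. So $X$ is smooth, and $f$ cuts out this preimage transversally.

By homotopy purity, the cone of $\Sigma^\infty_TX_+\to\Sigma^\infty_TP_+$ is the cone of $\alpha$ on $S^{c+1}\wedge\gm^{\wedge(c+2)}$. For a homotopy module $F$, the groups $H^c(X,F_0)$ and $H^{c+1}(X,F_0)$ are therefore the kernel and cokernel of $\alpha$ on $F_{-c-2}(k)$. All other groups of positive degree vanish.

On oriented modules $\alpha=1$, so $\dm X=0$. On $\mathbf{R}$ we have $\alpha=3$. Hence $H^{c+1}(X_r,\z)=H^0(\sper k,\z)/3\ne0$. Now apply Theorem \ref{tmain}(I).
\end{proof}

\subsection{A counterexample over an unorderable field}\label{sinf}

\begin{theo}\label{tex}
Over $k=\mathbb{C}(t_1,t_2,\dots)$ there is a localization $S$ of a connected smooth affine variety such that $\dm S<\dt S$.
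\end{theo}

We will find three groups of units on a curve that generate all units, although the corresponding (twisted) rank one forms do not generate the Witt group. We then turn this difference into cohomology.

Factor $x^4-t_i^4=\alpha_i\beta_i\gamma_i\delta_i$ into monic linear polynomials, which we call the factors of {\it level} $i$. Consider the following sets of polynomials of degree at most $4$, where $i$ runs through the positive integers:
\begin{align*}
\Phi_0&=\{x^2,\ x^4-t_i^4\},\\
\Phi_1&=\Phi_0\cup\{\alpha_i\beta_i\alpha_{i+1}\delta_{i+1},\ \gamma_i\delta_i\beta_{i+1}\gamma_{i+1}\},\\
\Phi_2&=\Phi_0\cup\{\beta_i\delta_i\alpha_{i+1}\delta_{i+1},\ \alpha_i\gamma_i\beta_{i+1}\gamma_{i+1}\},\\
\Phi_3&=\Phi_0\cup\{x,\ \delta_i,\ \alpha_i\beta_i\gamma_i\}.
\end{align*}
For every $f\in\Phi_l$ there is an $f'\in\Phi_l\cup\{1\}$ such that $ff'$ is a product of elements of $\Phi_0$. Let $C=\spe k[x][\Phi_0^{-1}]$. Let $U_l\subset\mathcal{O}(C)^\times$ be the subgroup generated by $k^\times$ and $\Phi_l$. We write $\mathbf{W}$ for the Witt sheaf, which is each term of the homotopy module $K_*^{MW}[\eta^{-1}]$.

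\begin{lem}\label{lunits}
1. We have $U_1U_2U_3=\mathcal{O}(C)^\times$.

2. The forms $\lan u\ra$ for $u\in U_1\cup xU_2\cup U_3$ do not generate the group $\mathbf{W}(C)$.
\end{lem}
\begin{proof}
1. The product contains $x$ and all $\delta_i$. The ratio of $\alpha_i\beta_i\alpha_{i+1}\delta_{i+1}$ and $\beta_i\delta_i\alpha_{i+1}\delta_{i+1}$ is $\alpha_i/\delta_i$. So the product contains all $\alpha_i$, then all $\beta_i$, and then all $\gamma_i$.

2. Let $v$ be a monomial valuation of $k$ over $\mathbb{C}$ whose value group $\Gamma$ is free on the $v(t_i)$. Put $A=\mathbb{F}_2[\Gamma/2\Gamma]$, and write $\{a\}\in A$ for the class of $v(a)$. The standard presentation of $W(k)$ shows that $\lan a\ra\mapsto\{a\}$ defines a ring homomorphism $W(k)\to A$.

Put $\tau_i=\{t_it_{i+1}\}$, and let
$$Q=\varinjlim\big(A\xrightarrow{1+\tau_1}A\xrightarrow{1+\tau_2}\cdots\big).$$
Its generators $e_i$ satisfy $e_i=(1+\tau_i)e_{i+1}$. The $\tau_i$ are independent in $\Gamma/2\Gamma$, so $\prod_{i\le n}(1+\tau_i)\ne0$ for all $n$. Thus $e_1\ne0$. Set
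$$\psi(\alpha_i)=e_i,\quad\psi(\beta_i)=\tau_ie_{i+1},\quad\psi(\gamma_i)=e_{i+1},\quad\psi(\delta_i)=0.$$
These four elements sum to zero. For each factor $\ell=x-\lambda$, let $\partial_\ell:W(k(x))\to W(k)\to A$ be the second residue for the uniformizer $\ell/\lambda$. Define
$$\Psi=\sum_\ell\partial_\ell(-)\,\psi(\ell):\mathbf{W}(C)\to Q.$$
If $\lambda$ is the root of $\alpha_1$, then $\Psi\lan\alpha_1/\lambda\ra=e_1$, so $\Psi\ne0$. We show that $\Psi$ kills the given forms.

Write $u=\kappa x^m\prod\ell^{n_\ell}$ with $\kappa\in k^\times$. Let $N_j$ be the sum of the exponents of level $j$. If $\ell$ has level $i$, then the value of $u/(\ell/\lambda)^{n_\ell}$ at $\lambda$ has valuation
$$v(\kappa)+m\,v(t_i)+\sum_jN_j\min(v(t_i),v(t_j)).$$
This depends on $\ell$ only through $i$.

For $u\in U_3$ the exponents of $\alpha_i$, $\beta_i$ and $\gamma_i$ are equal. So their residues agree, and $\Psi\lan u\ra=0$.

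For $u\in U_1\cup U_2$ the numbers $m$ and $N_j$ are even. Writing $i(\ell)$ for the level, we get
$$\Psi\lan u\ra=\{\kappa\}\sum_\ell n_\ell\psi(\ell),\qquad\Psi\lan xu\ra=\{\kappa\}\sum_\ell n_\ell\{t_{i(\ell)}\}\psi(\ell).$$
Both sums are additive in $u$ and vanish on $\Phi_0$. For $u=\alpha_i\beta_i\alpha_{i+1}\delta_{i+1}$ the first sum is $e_i+\tau_ie_{i+1}+e_{i+1}=0$. For $u=\beta_i\delta_i\alpha_{i+1}\delta_{i+1}$ the second sum is $(\{t_i\}\tau_i+\{t_{i+1}\})e_{i+1}=0$. Together with $\Phi_0$ and $k^\times$, these elements generate $U_1$ and $U_2$, respectively.
\end{proof}

We also need a standard computation; its first part appears in \cite[Remark 3.4.2(4)]{bo}.

\begin{lem}\label{lhyp}
Let $Y$ be the complement of a set of affine hyperplanes in $\af^n_k$, and let $F$ be a homotopy module. Then $H^i(Y,F_*)=0$ for $i>0$. The group $F_*(Y)$ is generated by the elements $[u_1]\cdots[u_j]a$ with $u_i\in\mathcal{O}(Y)^\times$ and $a\in F_*(k)$. In particular, $\mathbf{W}(Y)$ is generated by the forms $\lan u\ra$ for $u\in\mathcal{O}(Y)^\times$.
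\end{lem}
\begin{proof}
By passing to the limit we may assume the set finite, and we use induction on its size. Write $Y=Y'\setminus H$, where $H=Y'\cap\{\ell=0\}$. The inductive assumption applies to $Y'$ and $H$. The Gysin sequence then gives the vanishing and an exact sequence
$$0\to F_*(Y')\to F_*(Y)\to F_{*-1}(H)\to0.$$
Units of $H$ lift to $Y'$. Multiplying the lifted generators by $[\ell]$ gives the remaining generators of $F_*(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tex}]
{\it Step 1: three components glued along a divisor.} For $f=\sum_{j\le4}f_jx^j$ put
$$\tilde f=f+s(f_2y_2+f_3y_3+f_4y_4)\in k[x,y_2,y_3,y_4,s].$$
For $l=1,2,3$, let $R_l$ be the localization of this ring at all $\tilde f$ with $f\in\Phi_l$, and let $Z_l=\spe R_l$. The divisor $s=0$ of $Z_l$ is $E=C\times\af^3$. Its complement $Z_l^\circ$ is a hyperplane complement in the coordinates $x$, $x^j+sy_j$ and $s$.

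Let $\pi_1$ and $\pi_3$ be the reductions $R_l\to\mathcal{O}(E)$. Let $\pi_2$ be the reduction followed by the automorphism $y_2\mapsto xy_2$. Put
$$R=\{(r_1,r_2,r_3)\in R_1\times R_2\times R_3:\ \pi_1r_1=\pi_2r_2=\pi_3r_3\},\qquad Z=\spe R.$$
Thus $Z$ is the union of the closed subschemes $Z_l$, and any two of them meet in $E$.

We claim that $R$ is a localization of a finitely generated $k$-algebra. Define $R^0_l$ and $R^0$ in the same way, inverting only $x^2+sy_2$. The ring $\prod R_l^0$ is finite over $R^0$, so $R^0$ is finitely generated by the Artin--Tate lemma. Let $\Sigma\subset R^0$ consist of the triples whose $l$-th entry is a product of elements $\tilde f$ with $f\in\Phi_l$, for each $l$. Since $ff'$ is a product of elements of $\Phi_0$, the element $\tilde f\tilde f'$ is the $l$-th entry of such a triple. Hence $\Sigma^{-1}R_l^0=R_l$. By exactness of localization, $\Sigma^{-1}R^0=R$.

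{\it Step 2: the scheme $S$.} By Step 1, $Z$ is closed in a localization $D$ of some $\af^n$. Embed it as $Z\times0$ in $P=D\times\af^6$, where it has codimension $c=n+1$. Choose polynomials $h_1,\dots,h_m$ generating its ideal, and put
$$S=\Big\{\sum h_iw_i=1\Big\}\subset P\times\af^m.$$
This is a localization of a connected smooth affine variety, and it is an affine bundle over $P\setminus Z$.

Let $F$ be a homotopy module. We have $H^j(P,F_0)=H^j(D,F_0)=0$ for $j\ge c$. Therefore
$$H^j(S,F_0)\cong H^{j+1}_Z(P,F_0)\qquad\text{for }j\ge c.$$
Trivialize $\omega_P$, so that the determinant of each normal bundle becomes a canonical bundle $\omega$. By purity and Lemma \ref{lhyp}, the stratum $Z_l^\circ$ contributes to $H^*_Z$ only in degree $c$, and $E$ only in degree $c+1$. So $H^j(S,F_0)=0$ for $j>c$, and $H^c(S,F_0)$ is the cokernel of the residue map
\begin{equation}\label{eres}
\bigoplus_{l=1}^3F_{-c}(Z_l^\circ,\omega)\longrightarrow F_{-c-1}(E,\omega)\cong F_{-c-1}(C).
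\end{equation}
Here we trivialize $\omega_E$ by $dx\,dy$, where $dy=dy_2\,dy_3\,dy_4$, and $\omega_{Z_l}$ by $ds\,dx\,dy$. The induced trivialization of $\omega_E$ is $dx\,dy$ for $l=1,3$, and $x\,dx\,dy$ for $l=2$.

{\it Step 3: the two cokernels.} Let $F$ be oriented, so that the twists play no role. The localization sequence for $C\subset\afo$ shows that $F_*(C)$ is generated by the elements $a$ and $[u]a$, for $a\in F_*(k)$ and $u\in\mathcal{O}(C)^\times$. Moreover, $[u]a$ is additive in $u$. The elements $[s]a$ and $[s][\tilde f]a$ have residues $\pm a$ and $\pm[f]a$. So (\ref{eres}) is surjective by Lemma \ref{lunits}(1), and $\dm S<c$.

Now take $F=K_*^{MW}[\eta^{-1}]$. By Lemma \ref{lhyp}, the group $\mathbf{W}(Z_l^\circ)$ is generated by the forms $\lan\kappa s^j\prod_{f\in\Phi_l}\tilde f^{\,n_f}\ra$. Put $u=\kappa\prod f^{n_f}\in U_l$. The residue of such a form is zero for even $j$. For odd $j$ it is $\lan u\ra$ if $l=1,3$, and $\lan xu\ra$ if $l=2$. By Lemma \ref{lunits}(2), the map (\ref{eres}) is not surjective. Hence $H^c(S,\mathbf{W})\ne0$ and $\dt S=c$.
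\end{proof}

\begin{rema}
Our construction inverts infinitely many functions, and we do not claim that $\dm S=0$. So two special cases remain undecided when $\vcd k=\infty$. The first is the integral formula of Theorem \ref{tmain}(II) for schemes of finite type. The second is whether $\dm S=0$ implies $\da S=0$ for unorderable $k$.
\end{rema}

\begin{thebibliography}{EHKSY}
\bibitem[ABH]{abh} A. Asok, T. Bachmann, M. J. Hopkins, On $\mathbb{P}^1$-stabilization in unstable motivic homotopy theory, arXiv:2306.04631.
\bibitem[Ba1]{ba1} T. Bachmann, On the conservativity of the functor assigning to a motivic spectrum its motive, Duke Math. J. 167 (2018).
\bibitem[Ba2]{ba2} T. Bachmann, Motivic and real \'etale stable homotopy theory, Compos. Math. 154 (2018).
\bibitem[Ba3]{ba3} T. Bachmann, The zeroth $\mathbb{P}^1$-stable homotopy sheaf of a motivic space, arXiv:2003.12021.
\bibitem[BY]{by} T. Bachmann, M. Yakerson, Towards conservativity of $\gm$-stabilization, Geom. Topol. 24 (2020).
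\bibitem[Bo]{bo} M. V. Bondarko, Gersten weight structures for motivic homotopy categories; retracts of cohomology of function fields, motivic dimensions, and coniveau spectral sequences, arXiv:1803.01432.
\bibitem[Ca]{ca} R. Carlier, Milnor--Witt K-theory and Witt K-theory of a field, arXiv:2306.16985.
\bibitem[De]{de} F. D\'eglise, Orientable homotopy modules, Amer. J. Math. 135 (2013).
\bibitem[DPO]{dpo} A. Dubouloz, S. Pauli, P. A. {\O}stv{\ae}r, $\afo$-contractibility of affine modifications, Internat. J. Math. 30 (2019).
\bibitem[EKM]{ekm} R. Elman, N. Karpenko, A. Merkurjev, The algebraic and geometric theory of quadratic forms, AMS Colloq. Publ. 56, 2008.
\bibitem[EHKSY]{ehksy} E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo, M. Yakerson, Motivic infinite loop spaces, Camb. J. Math. 9 (2021).
\bibitem[Fe]{fe} N. Feld, MW-homotopy sheaves and Morel generalized transfers, arXiv:2007.15069.
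\bibitem[GP]{gp} G. Garkusha, I. Panin, Framed motives of algebraic varieties (after V. Voevodsky), J. Amer. Math. Soc. 34 (2021).
\bibitem[Ja]{ja} J. Jacobson, Real cohomology and the powers of the fundamental ideal in the Witt ring, Ann. K-Theory 2 (2017).
\bibitem[Le]{le} M. Levine, Slices and transfers, Doc. Math., Extra Volume Suslin (2010); arXiv:1003.1830.
\bibitem[Mo1]{mo1} F. Morel, An introduction to $\afo$-homotopy theory, ICTP Lecture Notes XV, 2004.
\bibitem[Mo2]{mo2} F. Morel, Sur les puissances de l'id\'eal fondamental de l'anneau de Witt, Comment. Math. Helv. 79 (2004).
\bibitem[Mo3]{mo3} F. Morel, $\afo$-algebraic topology over a field, Lecture Notes in Math. 2052, Springer, 2012.
\end{thebibliography}
\end{document}
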